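\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examples}[theo]{Examples}
\newtheorem{rem}[theo]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\cV{\mathcal V}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\cX{\mathcal X}
\newcommand\cK{\mathcal K}
\newcommand\cU{\mathcal U}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\tW{\widetilde W}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\title[Spectral gap and $C^*$-correspondences]{Non-Hausdorff groupoids, spectral gap and $C^*$-correspondences}
\author{Claude}
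\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22 (Primary); 46L08, 46L80, 22D55 (Secondary)}
\keywords{groupoid, generalized morphism, $C^*$-correspondence, property (T)}

\begin{document}

\begin{abstract}
Let $Z$ be a generalized morphism from $G$ to $H$, where $G$ and $H$ are locally compact, possibly non-Hausdorff groupoids with Haar systems. When $G$ acts properly on $Z$, Tu obtained a correspondence from $C^*_r(H)$ to $C^*_r(G)$. We replace properness by a spectral gap condition of Kazhdan type. This condition is necessary and sufficient for induction along $Z$ to be given by a module over the $C^*$-algebra of $G$. The construction applies to reduced and to full algebras. It comes with an imprimitivity theorem and an exact criterion for the left action to be by compact operators.
\end{abstract}

\maketitle

\section*{Introduction}

A morphism of groupoids $G\to H$ should allow one to induce representations from $G$ to $H$. Tu \cite[Theorem 7.8]{tu}, extending work of Macho Stadler and O'uchi \cite{mo} to non-Hausdorff groupoids, proved the following. A generalized morphism $Z$ from $G$ to $H$ which is \emph{locally proper}, meaning that $G$ acts properly on $Z$, gives a correspondence from $C^*_r(H)$ to $C^*_r(G)$. If the action is also cocompact over compact subsets of $H^{(0)}$, it gives a class in $KK(C^*_r(H),C^*_r(G))$.

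Later constructions \cite{hol,akm,mil}, mainly for full algebras, weaken the assumptions on the action of $H$. They keep the properness of the action of $G$, which controls the support of the scalar product. Properness cannot be the exact condition, however. If $\Gamma$ is an infinite Kazhdan group, induction along $\Gamma\to\{*\}$ means taking invariant vectors. It is given by the module $pC^*(\Gamma)$, where $p$ is the Kazhdan projection \cite{aw}.

Our main result, Theorem~\ref{thm:main}, identifies the exact condition: the kernel $G\ltimes Z$ must have \emph{spectral gap}. In that case the ergodic $G$-invariant Radon measures on $Z$, taken up to scalars, form a locally compact Hausdorff $H$-space $W$. (For reduced algebras one keeps only the tempered measures.) We construct a correspondence $\cE_Z$ whose compact operators are the image of the $C^*$-algebra of $W\rtimes H$. The left action is by compact operators if and only if $W\to H^{(0)}$ is proper. Tu's theorem is precisely the case in which $\cE_Z$ annihilates no regular representation of $G$. As in \cite{tu}, the reduced case needs no countability assumption.

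In Section~\ref{sec:gap} we define spectral gap. The definition is modelled on the topological property (T) of Dell'Aiera and Willett \cite{dw}, who treat Hausdorff \'etale groupoids with compact unit space and construct Kazhdan projections for them. Kernels of morphisms usually have non-compact unit space, so our invariant vectors are only locally square-integrable, as in Blattner's description of induction \cite{bla}.

In Section~\ref{sec:module} we attach a Hilbert module to a groupoid with spectral gap. Its elements are functions of a point and of an ergodic measure, homogeneous of degree $-1/2$ in the measure. For proper groupoids this homogeneity accounts for the factors $\sqrt{\#S}$ in \cite{tu}. For actions of Kazhdan groups on compact spaces, parts of the picture are known: the ergodic measures form a closed set \cite{gw}, and their Koopman representations contain compact operators \cite{epz}. The use of ultraproducts is also familiar in this subject; see for instance \cite{ver}.

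Section~\ref{sec:corr} contains the main theorem. The space $W$ is a topological version of Mackey's range of a cocycle \cite{mac}. Two difficulties arise: the scalar product of $\cE_Z$ no longer takes values in $C_c(G)$, and $H$ does not act on the Hausdorff charts of $Z$.

Two limits of the result should be mentioned. The module $\cE_Z$ is zero when $W$ is empty. Also, the construction does not respect composition in general; Remark~\ref{rem:functor} shows that no extension of Tu's construction to these morphisms can.

\section{Preliminaries}

\subsection{Functions on locally compact spaces}
We follow the conventions of \cite{tu}. Compact means quasi-compact and Hausdorff. A space $Y$ is locally compact if each point has a compact neighborhood. The space $C_c(Y)$ is spanned by the spaces $C_c(V)$, with $V$ open and Hausdorff, the functions being extended by zero. Convergence in $C_c(Y)$ means uniform convergence of functions vanishing off a fixed quasi-compact set. We use the following facts from \cite[\S4]{tu}, often without mention.

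\begin{itemize}
\item[(F1)] $C_c(Y)=\sum_V C_c(V)$ for any cover by open Hausdorff sets $V$.
\item[(F2)] Restriction to a closed subspace $Y'$ maps $C_c(Y)$ onto $C_c(Y')$. Elementary tensors span a dense subspace of $C_c(Y_1\times Y_2)$, hence of $C_c$ of any closed subspace of $Y_1\times Y_2$.
\item[(F3)] A function $f$ vanishing off a quasi-compact set lies in $C_c(Y)$ if and only if $f(y_i)\to\sum_{y\in S}f(y)$ for every universal net $(y_i)$, where $S$ is the set of its limits.
\item[(F4)] Let $Y_0$ be Hausdorff. If integration against a family of Radon measures along $Y\to Y_0$ maps $C_c(Y)$ to $C_c(Y_0)$, then it maps $C_c(Y'\times_{Y_0}Y)$ continuously to $C_c(Y')$ for every $Y'\to Y_0$.
\end{itemize}

Fact (F4) is stated there for Haar systems; the proof uses only (F2) and (F3). By (F3), an element of $C_c(Y)$ which vanishes off a compact subset of an open Hausdorff set $V$ lies in $C_c(V)$.

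\begin{lem}\label{lem:glue}
Let $\cU$ be a cover of $Y$ by open Hausdorff sets, stable under finite intersections. Let $\ell_V\colon C_c(V)\to M$ $(V\in\cU)$ be continuous linear maps to a normed space, compatible with inclusions. Then they extend to a continuous linear map $C_c(Y)\to M$.
\end{lem}

\begin{proof}
Let $f=\sum f_V$ vanish off a quasi-compact set $Q$. It suffices to prove $\|\sum\ell_V(f_V)\|\le C_Q\|f\|_\infty$. Composing with a functional of norm one, we get complex Radon measures $\mu_V$ which agree on overlaps.

Cover $Q$ by compact sets $Q_j\subset V_j\in\cU$ ($j\le n$), and continue the list with the supports of the $f_V$. Each $Q_j$ is locally closed, so the sets $Y_j=Q_j\setminus\bigcup_{i<j}Q_i$ are Borel. Then $\sum_V\mu_V(f_V)=\sum_j\int_{Y_j}f\,d\mu_{V_j}$. The terms with $j>n$ vanish, and $\sum_{j\le n}|\mu_{V_j}|(Q_j)$ is bounded independently of the functional.
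\end{proof}

\subsection{Groupoids and their $C^*$-algebras}
Unless stated otherwise, groupoids are locally compact, with Hausdorff unit space and a Haar system $\lambda$. We write $C^*_\bullet$ for the reduced ($\bullet=r$) or the full ($\bullet=\max$) algebra. \emph{When $\bullet=\max$, all spaces are second countable and all covers are countable.} Representations are nondegenerate, and scalar products are linear on the right.

Let $K$ be a groupoid with unit space $T$. Put $\check f(k)=f(k^{-1})$ and $\lambda(f)(t)=\int f\,d\lambda^t$. The regular representation at $t\in T$ acts on $L^2(K^t)$ by
\[(\Lambda_t(f)u)(k)=\int f(l)u(kl)\,d\lambda^{s(k)}(l).\]
The algebra $C_b(T)$ acts by multipliers on $C^*_\bullet(K)$. Complex conjugation extends to an isometry $x\mapsto\bar x$ of $C^*_\bullet(K)$.

For full algebras we need two theorems of Renault, proved for non-Hausdorff groupoids in \cite[Theorems 5.5 and 7.8]{mw}. The \emph{equivalence theorem} says that $C_c$ of an equivalence of groupoids completes to an imprimitivity bimodule. The \emph{disintegration theorem} concerns a nondegenerate $*$-representation of $C_c(K)$ on a pre-Hilbert space, with coefficients continuous on $C_c(K)$. Such a representation extends to $C^*_{\max}(K)$; on a separable space, it is the integrated form of a unitary representation of $K$ with a quasi-invariant measure. By localizing at states, the boundedness assertion also holds on pre-Hilbert modules.

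Finally, let a universal net $(k_i)$ converge to $k$. Its set of limits is $Sk=kS'$, where $S$ and $S'$ are the sets of limits in $K$ of $r(k_i)$ and $s(k_i)$. This follows from $k_i=r(k_i)k_i$ and $r(k_i)=k_ik_i^{-1}$. The sets $S$ and $S'$ are closed discrete subgroups of isotropy groups (see \cite[Lemmas 3.2 and 5.1]{tu}).

\section{Groupoids with spectral gap}\label{sec:gap}

In Sections~\ref{sec:gap} and~\ref{sec:module}, $K$ is a groupoid with unit space $T$, and $B=C^*_\bullet(K)$.

\subsection{Invariant vectors}
The algebra $C_c(K)$ acts on $C_c(T)$ by
\[(f\cdot h)(t)=\int f(k)h(s(k))\,d\lambda^t(k).\]
Let $h,h_0\in C_c(T)$ with $h_0\ge0$. If every orbit meeting $\supp h$ meets $\{h_0>0\}$, then
\begin{equation}\label{eq:factor}
h=f\cdot h_0\quad\text{for some }f\in C_c(K).
\end{equation}
Indeed, choose $f_0\ge0$ with $f_0\cdot h_0>0$ on $\supp h$, and multiply it on the left by $h/(f_0\cdot h_0)$.

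Let $M$ be a Hilbert space or a Hilbert module, with a nondegenerate left action of $B$. An \emph{invariant vector} of $M$ is a linear map $w\colon C_c(T)\to M$ such that $w(f\cdot h)=fw(h)$. By \eqref{eq:factor} we have $w(h'h)=h'w(h)$. Thus $w$ is to be thought of as a locally square-integrable vector, and $w(h)$ as its product with $h$. We write $\Inv(M)$ for the space of invariant vectors, with the directed family of seminorms $\|w(h)\|$.

\begin{defi}
A net of vectors $v_i$ in representations $\cV_i$ of $B$ is \emph{almost invariant} if
\[\limsup\|hv_i\|<\infty\quad\text{and}\quad\|fv_i-\lambda(f)v_i\|\to0\]
for all $h\in C_c(T)$ and $f\in C_c(K)$. We say that $K$ has \emph{spectral gap} (for $C^*_\bullet$) if, for every such net and every $h\in C_c(T)$,
\[d_h(v_i):=\inf\{\|hv_i-w(h)\|:w\in\Inv(\cV_i)\}\longrightarrow0.\]
\end{defi}

For a discrete group and $\bullet=\max$, this is Kazhdan's property (T).

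By the \emph{ultraproduct} $\cV_\omega$ of a net of representations we mean the essential part of the Hilbert space ultraproduct, taken along an ultrafilter $\omega$ finer than the order filter. An almost invariant net defines an invariant vector $h\mapsto[hv_i]$ of $\cV_\omega$, since $\lambda(fh)=f\cdot h$. We also recall that a net of states converging weakly to a state of $B$ converges on the multiplier algebra $M(B)$.

\subsection{Invariant measures}
A nonzero positive Radon measure $m$ on $T$ is \emph{invariant} if $m(\lambda(f))=m(\lambda(\check f))$ for all $f\in C_c(K)$. By the Cauchy--Schwarz inequality, $\kappa_m(f)h=f\cdot h$ then defines an $I$-norm bounded representation of $C_c(K)$ on $L^2(T,m)$.

The formula $m'(\bar hh')=\langle h,Rh'\rangle$ matches the nonzero positive contractions $R$ commuting with $\kappa_m$ with the invariant measures $m'\le m$. Hence $\kappa_m$ is irreducible if and only if $m$ is \emph{ergodic}, that is, spans an extreme ray of the cone of invariant measures.

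\begin{defi}
Let $\tW$ be the set of ergodic invariant measures $m$ such that $\kappa_m$ extends to $B$, with the vague topology. Put $W=\tW/\R_+^*$.
\end{defi}

The extension condition is automatic for $\bullet=\max$. For $h\ge0$, the map $[m]\mapsto m/m(h)$ is a continuous section over the open set $\{m(h)>0\}$. Any quasi-compact subset of $W$ lies in such a set. In particular $W$ is Hausdorff.

A unit $t$ is \emph{integrable} if $m_t(h)=\int h\circ s\,d\lambda^t$ is finite for all $h\in C_c(T)_+$. The measure $m_t$ depends only on the orbit of $t$.

\begin{lem}\label{lem:inv}
\begin{itemize}
\item[(a)] The irreducible representations of $B$ with a nonzero invariant vector are the $\kappa_m$, $m\in\tW$. The invariant vectors of $\kappa_m$ are the multiples of $h\mapsto h$. Hence $W$ injects into the spectrum $\widehat B$.
\item[(b)] If $t$ is not integrable, $\Lambda_t$ has no nonzero invariant vector. If $t$ is integrable, then $m_t\in\tW$, and $\Lambda_t$ is the sum of $\kappa_{m_t}$ and of a representation without nonzero invariant vectors.
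\end{itemize}
\end{lem}

\begin{proof}
(a) An invariant vector $w$ defines a measure by $m(|h|^2)=\|w(h)\|^2$, and $h\mapsto w(h)$ is an isometric intertwiner. This gives the first assertion.

Let $w\in\Inv(L^2(m))$. It is a densely defined operator on $L^2(m)$ commuting with $\kappa_m$. It is closable, because $\langle w(h),h'\rangle=\langle h,\overline{w(\bar h')}\rangle$. By Schur's lemma it is a scalar.

(b) Let $w$ be invariant. By \eqref{eq:factor}, each $w(h)$ is a convolution product, hence a continuous function on the Hausdorff space $K^t$. So $w(h)=(h\circ s)u$ for a continuous function $u$. Invariance gives
\[\int f(k^{-1}l)\,(u(l)-u(k))\,d\lambda^t(l)=0\]
for all $k\in K^t$ and $f\in C_c(K)$. Thus $u$ is constant. A nonzero constant is allowed exactly when $t$ is integrable, and then it generates $\kappa_{m_t}$. An operator commuting with $\kappa_{m_t}$ preserves this line of invariant vectors, so it is a scalar.
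\end{proof}

\section{The Hilbert module of a groupoid with spectral gap}\label{sec:module}

\subsection{The space $W$}

\begin{lem}\label{lem:key}
Assume that $K$ has spectral gap. Let $m\in\tW$ and $h\in C_c(T)$, with $m(|h|^2)=1$. Let $u_i$ be unit vectors in irreducible representations $\pi_i$, whose states converge to the state of $h\in L^2(m)$. Then, along a subnet, $\pi_i\simeq\kappa_{m_i}$ with $m_i(|h|^2)=1$, $m_i\to m$ and $|\langle u_i,h\rangle|\to1$.
\end{lem}

\begin{proof}
Let $e\in C_c(T)$ be equal to $1$ on $\supp h$. By Kadison's transitivity theorem there is $b_e\in B$ with $\kappa_m(b_e)h=e$. Then $\|xb_eu_i\|\to\|\kappa_m(x)e\|$ for $x\in M(B)$, and $\|hb_eu_i-u_i\|\to0$.

Given $f$ and $h'$, we have $\kappa_m(f-\lambda(f))e=0$ and $h'e=h'$ as soon as $e=1$ on a large enough compact set. Letting $e$ grow, we obtain a subnet and an almost invariant net $(v_i)$ with $\|hv_i-u_i\|\to0$ and $\|h'v_i\|^2\to m(|h'|^2)$ for all $h'$.

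Apply the spectral gap to $|h|+|h'|$. It gives invariant vectors $w_i$ with $\|w_i(h)-u_i\|\to0$ and $\|w_i(h')\|^2\to m(|h'|^2)$. By Lemma~\ref{lem:inv}(a), eventually $\pi_i\simeq\kappa_{m_i}$ with $m_i(|h|^2)=1$, and $w_i$ is a constant whose modulus tends to $1$. The conclusions follow.
\end{proof}

\begin{prop}\label{prop:W}
Assume that $K$ has spectral gap. Then $W$ is an open subspace of $\widehat B$, hence is locally compact. Let $I$ be the corresponding ideal of $B$. A representation vanishing on $I$ has no nonzero invariant vector.
\end{prop}

\begin{proof}
The map from pure states to $\widehat B$ is continuous and open \cite[3.4.11]{dix}. If $m_i\to m$, the coefficients $m_i(\bar h\,(f\cdot h))$ converge, so $W\to\widehat B$ is continuous. If $\pi_i\to\kappa_m$, a subnet carries vectors as in Lemma~\ref{lem:key}. Hence $W$ is open in $\widehat B$, and the two topologies agree.

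Let $w$ be an invariant vector of a representation vanishing on $I$. The vectors $w(e)$, with $e=1$ on larger and larger compact sets, form an almost invariant net. Their functionals are limits of vector functionals, of the same norm, of finite sums of irreducible representations of $B/I$ \cite[3.4.1]{dix}. These sums have no nonzero invariant vector. So there is an almost invariant net with $d_h(v_i)=\|hv_i\|\to\|w(h)\|$ for all $h$. Thus $w=0$.
\end{proof}

\subsection{Construction of the module}
We keep the assumption that $K$ has spectral gap. Let $\cX^0$ be the space of continuous functions $\xi$ on $\tW\times T$ such that
\[\xi(am,t)=a^{-1/2}\xi(m,t)\qquad(a>0)\]
and whose support in $W\times T$ is compact. Write $\xi_m=\xi(m,\cdot)$. Let $\cD$ be the space of real continuous functions on $\tW$ with the same homogeneity and with compact support in $W$. The products $\phi h$, with $\phi\in\cD$ and $h\in C_c(T)$, span a dense subspace of $\cX^0$.

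The function $[m]\mapsto\int\bar\xi_m\eta_m\,dm$ lies in $C_c(W)$. So $\cX^0$ completes to a Hilbert $C_0(W)$-module $\cX$ with fibres $L^2(m)$, on which $B$ acts through the $\kappa_m$.

\begin{prop}\label{prop:compact}
This action identifies $I$ with the algebra of compact operators of the Hilbert $C_0(W)$-module $\cX$.
\end{prop}

\begin{proof}
The action of $I$ is faithful, since $\widehat I=W$. Fix $m$ and $h$ as in Lemma~\ref{lem:key}, and let $\tau$ be the state of $h$. By that lemma, $\tau$ has a neighborhood $O$ with the following property. A unit vector of an irreducible representation whose state lies in $O$ belongs to some $L^2(m')$, $m'\in\tW$, and is not orthogonal to $h$.

By excision \cite[Proposition 2.2]{aap}, there are positive contractions $a_\alpha\in B$ with $\tau(a_\alpha)=1$ and $\|a_\alpha xa_\alpha-\tau(x)a_\alpha^2\|\to0$ for all $x\in B$. A unit vector in the spectral subspace of $a_\alpha$ for $[1/2,1]$ has the form $a_\alpha u$ with $\|u\|\le2$. For large $\alpha$, the states of all such vectors therefore lie in $O$. In an irreducible representation this subspace then has dimension at most one, and it is zero outside $W$. So $b=(a_\alpha-1/2)_+$ lies in $I$, has rank at most one at each point of $W$, and is nonzero at $[m]$.

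The function $[m']\mapsto\|\kappa_{m'}(b)\|$ lies in $C_0(W)$ \cite[3.3.7, 3.3.9]{dix}. Near a point where it is nonzero, $b$ is this function times the projection onto a nonvanishing section $b\xi$. Hence $b$ is compact. Such elements generate the ideal $I$, so $I$ acts by compact operators. By the Dauns--Hofmann theorem $I$ is a closed $C_0(W)$-submodule of $\cK(\cX)$. It maps onto every fibre by irreducibility, so it equals $\cK(\cX)$.
\end{proof}

We may therefore define $\langle\xi,\eta\rangle_B\in I$ by
\begin{equation}\label{eq:B}
\kappa_m(\langle\xi,\eta\rangle_B)\,u=\bar\xi_m\int\eta_m\,u\,dm\qquad(m\in\tW).
\end{equation}
With the action $(\xi f)_m=\check f\cdot\xi_m$, this makes $\cX$ a right Hilbert $B$-module, with the same norm.

For $\xi\in\cX^0$, put $\xi^\flat(t)=\xi(m_t,t)$ if $t$ is integrable, and $\xi^\flat(t)=0$ otherwise. For $\phi\in\cD$ and $\eta\in\cX$, the map
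\[\theta_{\phi,\eta}(h)=\langle\phi\bar h,\eta\rangle_B\]
belongs to $\Inv(B)$, by \eqref{eq:B}. The values of these maps span a dense subspace of $I$. So $I$ acts by zero in a representation without nonzero invariant vectors. Lemma~\ref{lem:inv}(b) now gives, for every unit $t$,
\begin{equation}\label{eq:reg}
(\Lambda_t(\langle\xi,\eta\rangle_B)u)(k)=\overline{\xi^\flat(s(k))}\int\eta^\flat(s(l))\,u(l)\,d\lambda^t(l).
\end{equation}

\subsection{Characterizations of spectral gap}

\begin{theo}\label{thm:abs}
The following are equivalent:
\begin{itemize}
\item[(i)] $K$ has spectral gap;
\item[(ii)] for every representation $\cV$ of $B$, the vectors $\theta v\colon h\mapsto\theta(h)v$, with $\theta\in\Inv(B)$ and $v\in\cV$, span a dense subspace of $\Inv(\cV)$;
\item[(iii)] there is a faithful class $\cR$ of representations of $B$, stable under finite sums, with the following property. For every almost invariant net $v_i\in\cV_i\in\cR$, every $h\in C_c(T)$ and every $\varepsilon>0$, there are $w_i\in\Inv(\cV_i)$ such that
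\[\liminf\|hv_i-w_i(h)\|<\varepsilon,\qquad\sup_i\|w_i(h')\|<\infty\ \text{ for all }h'\in C_c(T).\]
\end{itemize}
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Let $w\in\Inv(\cV)$, and let $h$ be real. By Proposition~\ref{prop:W} we may assume $\cV=\overline{I\cV}$, so that $C_0(W)$ acts on $\cV$. For $w'\in\Inv(\cV)$ and $x\in B$ we have
\begin{equation}\label{eq:sym}
\langle w'(h),xw(h)\rangle=\langle\bar xw'(h),w(h)\rangle.
\end{equation}
Indeed, for $x=f\in C_c(K)$ both sides equal $\langle w'(e),h\,(f\cdot h)\,w(e)\rangle$, where $e=1$ on a large compact set.

Let $\phi\in\cD$, $p=\langle\phi h,\phi h\rangle_B$ and $\chi([m])=\phi(m)^2m(h^2)$. Take $w'=\theta_{\phi',\eta}v$ and $x=\langle\phi h',\phi h\rangle_B$, with $h'$ real. By \eqref{eq:B},
\[\bar x=x,\qquad xw'(h)=\chi w'(h'),\qquad x^*w'(h)=pw'(h').\]
So \eqref{eq:sym} says that $pw(h)-\chi w(h)$ is orthogonal to $w'(h')$. The vectors $w'(h')$ span a dense subspace of $\cV$. Hence
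\[\chi w(h)=pw(h)=\theta_{\phi,\phi h}(h)\,w(h).\]
Every nonnegative $\chi\in C_c(W_h)$, where $W_h=\{m(h^2)>0\}$, arises in this way. Since $\kappa_m(h)=0$ off $W_h$, we have $\chi w(h)\to w(h)$ along an approximate unit of $C_0(W_h)$. This proves (ii).

(ii)$\Rightarrow$(iii). Let $\cR$ consist of all representations. Approximate the invariant vector $h'\mapsto[h'v_i]$ of $\cV_\omega$, at $h$, by $\sum_j\theta_j[x_{j,i}]$ with bounded families $(x_{j,i})_i$. Take $w_i=\sum_j\theta_jx_{j,i}$.

(iii)$\Rightarrow$(i). Suppose that $(v_i)$ is almost invariant, with $d_h(v_i)>\varepsilon$ for all $i$. Fix $i$ and a function $C\colon C_c(T)\to\R_+$. The functional of $v_i$ is a limit of functionals of vectors $x_j$, of the same norm, in members of $\cR$ \cite[3.4.1]{dix}.

For large $j$ there is no invariant vector $w_j$ such that $\|hx_j-w_j(h)\|\le\varepsilon$ and $\|w_j(h')\|\le C(h')$ for all $h'$. Otherwise these vectors would define an invariant vector of an ultraproduct. That ultraproduct contains the representation generated by $v_i$, with $v_i=[x_j]$. Projecting onto it would give $d_h(v_i)\le\varepsilon$.

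For each $i$, each $C$, each finite subset of $M(B)$ and each $n\geq1$, choose such an $x_j$ whose functional is within $1/n$ of that of $v_i$ on the finite set. Order the functions $C$ pointwise. We obtain an almost invariant net in $\cR$ which contradicts (iii).
\end{proof}

Invariance properties of property (T) for \'etale groupoids are studied in \cite{qlh}. We need the following one.

\begin{prop}\label{prop:morita}
Spectral gap is invariant under Morita equivalence.
\end{prop}

\begin{proof}
We pass to the linking groupoid \cite{sw}; its Haar system is continuous by \cite[Lemma 7.13]{tu}. So it suffices to compare $K$ with its restriction $K'$ to an open and closed set $T'$ meeting every orbit. Put $e=1_{T'}$. Then $eBe=C^*_\bullet(K')$, by inspection of the regular representations or by the equivalence theorem.

The projection $e$ is full. Indeed, given $f$, choose $f_0=f_0e$ with $\lambda(f_0)f=f$. Approximating $f_0(k)f(kl)$ by elementary tensors in $(k,l)$ shows that $f$ is a limit of sums of products $f_1ef_2$.

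For any $M$, restriction $\Inv(M)\to\Inv(eM)$ is a topological isomorphism. By \eqref{eq:factor}, its inverse is given by $w(\sum f_j\cdot h_j)=\sum f_jw'(h_j)$, with $h_j\in C_c(T')$. This is well defined, since $f\sum f_jw'(h_j)=w'(f\cdot\sum f_j\cdot h_j)$ whenever $f=ef$, and $e$ is full. Finally, $\Inv(eB)\cV$ and $\Inv(eBe)e\cV$ have the same closed span, because $Be\cV$ is total in $\cV$. So condition (ii) of Theorem~\ref{thm:abs} is the same for $K$ and $K'$.
\end{proof}

\begin{examples}\label{ex:abs}
Suppose that $T$ is compact, and that some $p\in B$ acts in every representation as the projection onto $\{v:fv=\lambda(f)v\text{ for all }f\}$. Then $\theta(h)=hp$ is invariant, and $w=\theta\,w(1)$ for every invariant vector $w$. So $K$ has spectral gap. There are two standard cases (see \cite{aw,hls,dw}).

(a) Let $K=N\ltimes T$ for a Kazhdan group $N$, with $\bullet=\max$. Here $W$ is the space of ergodic invariant probability measures.

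(b) Let $K$ be the bundle of groups over $\N\cup\{\infty\}$ of \cite{hls}, with fibres $\Gamma/\Gamma_n$ and $\Gamma$, and let $\bullet=r$. We assume that the infinite finitely generated group $\Gamma$ has property $(\tau)$ with respect to $(\Gamma_n)$, a decreasing sequence of normal subgroups of finite index with trivial intersection. Then $p$ is a spectral projection of the Laplacian. Here $W=\N\cup\{\infty\}$, although $\infty$ is not integrable.
\end{examples}

\subsection{Proper groupoids}

\begin{prop}\label{prop:proper}
The groupoid $K$ is proper if and only if it has spectral gap and all its units are integrable. In that case $t\mapsto[m_t]$ induces a homeomorphism $T/K\to W$. Moreover, if a universal net $t_i\to t$ in $T$ has the set of limits $S$ in $K$, then
\begin{equation}\label{eq:jump}
m_{t_i}\longrightarrow m_t/\#S.
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be proper. Its units are clearly integrable. Given $h$, choose $f\in C_c(K)$ equal to $h\circ s$ on $K^t$. If a universal net $k_i\in K^{t_i}$ converges to $k$, its limits form $Sk$, so $f(k_i)\to\#S\,h(s(k))$. For $t_i$ near $t$, both $f$ and $h\circ s$ vanish on $K^{t_i}$ off a fixed quasi-compact set. Hence $\sup_{K^{t_i}}|f-\#S\,h\circ s|\to0$. Since $\lambda(f)(t_i)\to m_t(h)$, we get \eqref{eq:jump}.

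Next we build a cutoff function, as in \cite[\S6]{tu}. Given $h\neq0$, choose $h_0,h_1\in C_c(T)_+$ with $h_0>0$ on $\supp h$ and $h_1>0$ on $\supp h_0$. Put $c_0(t)=h_0(t)/m_t(h_1)$, and $c_0=0$ off $\supp h_0$. By \eqref{eq:jump}, $c_0(t_i)\to\#S\,c_0(t)$. By (F3), the function $h'\otimes c_0=(h'\circ r)(c_0\circ s)$ therefore lies in $C_c(K)$ for all $h'\in C_c(T)$. So $d(t)=m_t(c_0)$ is continuous and constant on orbits.

Let $\delta>0$ be the minimum of $d$ on $\supp h$, and put $c=c_0/\max(d,\delta)$. Then $\theta(h')=h'\otimes c$ defines an element of $\Inv(B)$, and $\lambda(\theta(h))=h$. Thus
\[d_h(v)\le\|\lambda(\theta(h))v-\theta(h)v\|,\]
which proves spectral gap.

The quotient $T/K$ is locally compact Hausdorff \cite[Proposition 2.12]{tu}, and $C_0(T/K)$ acts by central multipliers. So each $m\in\tW$ is carried by a single orbit, which depends continuously on $m$. If $t$ lies in this orbit, then $m(h)=m(\lambda(c\otimes h))=m(c)m_t(h)$. One function $c$ serves for any two functions $h$, so $[m]=[m_t]$. Together with \eqref{eq:jump}, this gives $W\simeq T/K$.

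Conversely, assume spectral gap and integrability. The isotropy groups are compact. Otherwise a compact neighborhood of $t$ in $K^t$ would have infinitely many disjoint translates under $K_t^t$, and $t$ would not be integrable.

If $K$ is not proper, there is a universal net $(k_i)$ without limit such that $r(k_i)\to t$ and $s(k_i)\to t'$ \cite[Proposition 2.10]{tu}. Choose nonnegative $f\in C_c(K)$ and $\xi\in\cX^0$ such that $a=f\cdot\xi^\flat$ is positive at $t$ and $t'$. The values of $fxf^*$ are coefficients of $x$ in regular representations, between vectors of bounded norm. So $x\mapsto fxf^*$ extends to a map from $B$ to the uniform closure of $C_c(K)$. By \eqref{eq:reg}, it sends $\langle\xi,\xi\rangle_B$ to $a\otimes a$.

Hence the formula in (F3) holds for $a\otimes a$ whenever the set of limits is finite. It gives $\lim a(r(k_i))\ge a(t)$ and $\lim a(s(k_i))\ge a(t')$, but also $a(r(k_i))a(s(k_i))\to0$. This is a contradiction.
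\end{proof}

\section{Generalized morphisms and $C^*$-correspondences}\label{sec:corr}

\subsection{The kernel of a generalized morphism}
Let $(Z,\rho,\sigma)$ be a generalized morphism from $G$ to $H$ \cite[Definition 7.1]{tu}. Thus $Z$ is a locally compact space with commuting left $G$- and right $H$-actions, with momentum maps $\rho$ and $\sigma$. The map $\rho$ is open and onto, and $(z,\gamma)\mapsto(z,z\gamma)$ is a homeomorphism onto $Z\times_{G^{(0)}}Z$. We write $\gamma=z^{-1}z'$ when $z'=z\gamma$. We abbreviate integration against the Haar systems to $dg$ and $d\gamma$.

The formula $\int u\,d\beta^{\rho(z)}=\int u(z\gamma)\,d\gamma$ defines a $G$-invariant family of measures along $\rho$. It maps $C_c(Z)$ to $C_c(G^{(0)})$ \cite[proof of Lemma 7.13]{tu}.

The space $Z$ need not be Hausdorff, but each fibre $Z_y=\sigma^{-1}(y)$ is. Indeed, if $z_i$ tends to $z$ and $z'$ in $Z_y$, then the constant net $y=z_i^{-1}z_i$ tends to $z^{-1}z'$, and points are closed.

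Fix a cover $\cU$ of $Z$ by open Hausdorff sets, called charts, stable under finite intersections. Put $T=\coprod_{V\in\cU}V$. The \emph{kernel} of $Z$ is the groupoid $K=(G\ltimes Z)[T]$. It is the disjoint union of the sets
\[K_{VV'}=\{(z,g)\in V\times_{\rho,r}G:g^{-1}z\in V'\},\]
and it inherits a Haar system from $G$. We regard $f\in C_c(K)$ as a finite matrix $(f^{VV'})$ of functions on $Z\times_{\rho,r}G$, and $h\in C_c(T)$ as a finite family $(h^V)$ of functions on $Z$.

\begin{defi}
The generalized morphism $Z$ has \emph{spectral gap} (for $C^*_\bullet$) if its kernel has. It is \emph{cocompact} if for each compact $Y\subset H^{(0)}$ there is a quasi-compact $Q\subset Z$ with $\sigma^{-1}(Y)\subset GQ$.
\end{defi}

By Proposition~\ref{prop:morita}, the choice of $\cU$ is irrelevant. By \cite[Propositions 2.22 and 2.27]{tu}, $Z$ is locally proper if and only if $K$ is proper. Tu's proper generalized morphisms are the locally proper cocompact ones.

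\subsection{Induction}
Put $A=C^*_\bullet(G)$ and $B=C^*_\bullet(K)$. The measures $\beta$ define a Hilbert $C_0(G^{(0)})$-module $L^2(T)$. The Hilbert $A$-module
\[F=L^2(T)\otimes_{C_0(G^{(0)})}A\]
is a completion of $C_c(T\times_{\rho,r}G)$. By the invariance of $\beta$, the formula
\[(fp)^V(z,g)=\sum_{V'}\int f^{VV'}(z,g_1)\,p^{V'}(g_1^{-1}z,g_1^{-1}g)\,dg_1\]
defines a $*$-action of $C_c(K)$ on this dense subspace.

For $u\in C_c(T)$, let $R_u\colon A\to F$ be the operator $a\mapsto u\otimes a$. Put $\hat f^V=\sum_{V'}f^{VV'}$. Then $fR_ua=\widehat{fu}\,a$. By (F1), the functions $\hat f$ exhaust $C_c(T\times_{\rho,r}G)$, so the action is nondegenerate.

A \emph{fibre representation} at $y\in H^{(0)}$ is a representation $\cV$ of $C^*_\bullet(G\ltimes Z_y)$, required to be a regular representation $\Lambda_z$ when $\bullet=r$. The algebra $C_c(G)$ acts by multipliers, and this makes $\cV$ a representation of $A$. For $\Lambda_z$ it is $\Lambda_{\rho(z)}$. Restricted to $G\ltimes Z_y$, the matrices $f\in C_c(K)$ act on $\ell^2(\cU)\otimes\cV$. The essential subspace is a representation $\cV^T$ of $B$. For $\Lambda_z$ it is the regular representation of $K$ at any point above $z$, which we also denote by $\Lambda_z$.

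For $\gamma\in H^y$ and $z\in Z_y$, write $f_\gamma(z,g)=f(z\gamma,g)$, and similarly for other functions.

\begin{lem}\label{lem:fibre}
The representations $\cV^T$ form a faithful class, and the action of $C_c(K)$ on $F$ extends to $B$. For each fibre representation, $p\otimes v\mapsto(\gamma\mapsto p_\gamma v)$ is an isometry
\[F\otimes_A\cV\longrightarrow L^2(H^y,\ell^2(\cU)\otimes\cV),\]
under which $f\in C_c(K)$ acts as the field of operators $(f_\gamma)$.
\end{lem}

\begin{proof}
The isometry is checked on elements $p=u\otimes a$, using $\int(\bar uu')(z\gamma)\,d\gamma=\beta^{\rho(z)}(\bar uu')$. The last assertion is the identity $(fp)_\gamma=f_\gamma p_\gamma$. For $\cV=\Lambda_z$ the field is $(\Lambda_{z\gamma}(f))$, which proves boundedness when $\bullet=r$. For $\bullet=\max$, use the disintegration theorem.

Faithfulness is clear for $\bullet=r$. Let $\bullet=\max$. In an irreducible representation of $B$, the central algebra $C_0(H^{(0)})$ acts by evaluation at a point $y$. By (F3), a function $f$ which vanishes over $y$ is a limit in $C_c(K)$ of functions $(1-\chi\circ\sigma)f$ with $\chi(y)=1$. So the representation factors through the part of $K$ over $y$. This part is the pull-back of $G\ltimes Z_y$ to an open cover of $Z_y$. By the equivalence theorem, its representations are the $\cV^T$.
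\end{proof}

For a representation $\cH$ of $A$, we put
\[\Ind_Z\cH=\Inv(F\otimes_A\cH).\]
This is the space of locally square-integrable $G$-equivariant functions from $Z$ to $\cH$. For a closed subgroup $G$ of a group $H$, it is the space from which the induced representation is cut out in \cite{bla}. It is defined for every $Z$.

In the same way, $\Inv(F)$ is the $A$-module of equivariant functions from $Z$ to $A$. There is a natural map
\begin{equation}\label{eq:nat}
\Inv(F)\odot\cH\longrightarrow\Ind_Z\cH.
\end{equation}
Any module of equivariant functions which implements induction must do so through this map.

\subsection{The correspondence}

\begin{theo}\label{thm:main}
Let $G$ and $H$ be locally compact groupoids with Haar systems and Hausdorff unit spaces. Let $Z$ be any generalized morphism from $G$ to $H$. Let $\bullet=r$, or let $\bullet=\max$ and all spaces be second countable. The following are equivalent:
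\begin{itemize}
\item[(i)] $Z$ has spectral gap for $C^*_\bullet$;
\item[(ii)] the map \eqref{eq:nat} has dense range for every representation $\cH$ of $A=C^*_\bullet(G)$.
\end{itemize}
When these conditions hold, $W$ is a locally compact Hausdorff $H$-space, and there is a canonical correspondence $\cE_Z$ from $C^*_\bullet(H)$ to $C^*_\bullet(G)$ with the following properties.
\begin{itemize}
\item[(a)] There are $A$-linear maps $j_\phi\colon\cE_Z\to\Inv(F)$, $\phi\in\cD$. For every $\cH$, the induced maps $\cE_Z\otimes_A\cH\to\Ind_Z\cH$ are jointly injective, and their ranges span a dense subspace.
\item[(b)] The left action comes from a surjection $\pi\colon C^*_\bullet(W\rtimes H)\to\cK(\cE_Z)$, which is an isomorphism if $\bullet=\max$.
\item[(c)] $C^*_\bullet(H)$ acts by compact operators if and only if $W\to H^{(0)}$ is proper. This holds whenever $Z$ is cocompact.
\end{itemize}
Finally, $Z$ is locally proper if and only if it has spectral gap and $\cE_Z\otimes_AL^2(G^x)\ne0$ for all $x\in G^{(0)}$. In that case $W=G\backslash Z$, and for $\bullet=r$ the correspondence $\cE_Z$ is that of \cite[Theorem 7.8]{tu}.
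\end{theo}

\begin{coro}
In the second countable case, a cocompact generalized morphism with spectral gap defines a class in $KK(C^*_\bullet(H),C^*_\bullet(G))$.
\end{coro}

\begin{coro}
If $Z$ has spectral gap for $C^*_{\max}$, then $C^*_{\max}(W\rtimes H)$ is Morita equivalent to an ideal of $C^*_{\max}(G)$. A representation $\cH$ vanishes on this ideal if and only if $\Ind_Z\cH=0$.
\end{coro}

\begin{examples}
We combine Proposition~\ref{prop:morita} with Examples~\ref{ex:abs}. The morphisms below are cocompact.

(a) Let $G\to G/N$ be a quotient map of groups, with $N$ unimodular. Its kernel is equivalent to $N$. So it has spectral gap for $C^*_{\max}$ exactly when $N$ is a Kazhdan group; necessity follows from Proposition~\ref{prop:W}. It is locally proper only when $N$ is compact.

(b) Let $\Gamma$ be a cocompact lattice in $H\times N$ with dense image in $H$, where $N$ is a noncompact Kazhdan group. The morphism $\Gamma\to H$ is not locally proper. Its kernel $\Gamma\ltimes H$ is equivalent to $(\Gamma\backslash(H\times N))\rtimes N$, so it has spectral gap for $C^*_{\max}$. The space $W$ is a point, the class of Haar measure. Thus $C^*_{\max}(H)$ is Morita equivalent to an ideal of $C^*_{\max}(\Gamma)$. Compare the resolutions of \cite{cor}.

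(c) Let $K_0$ be the bundle of Example~\ref{ex:abs}(b). Let a countable group $H$ act on $\Gamma$ by automorphisms preserving each $\Gamma_n$. The morphism $K_0\rtimes H\to H$ is not locally proper. Its kernel is equivalent to $K_0$, so it gives a nonzero correspondence and a class in $KK(C^*_r(H),C^*_r(K_0\rtimes H))$. For trivial $H$, this is the class of the projection used in \cite{hls}.
\end{examples}

The proof of Theorem~\ref{thm:main} takes up the remaining subsections. We assume (i) until Subsection~\ref{sub:nec}. Condition (ii) then follows from Theorem~\ref{thm:abs}(ii), since $\theta p\in\Inv(F)$ for $\theta\in\Inv(B)$ and $p\in F$. We define
\[\cE_Z=\cX\otimes_BF,\qquad j_\phi(\eta\otimes p)=\theta_{\phi,\eta}\,p.\]
In (a), injectivity holds because the $\phi h$ are total in $\cX$. Density was shown in the proof of Theorem~\ref{thm:abs}. The main task is to construct the left action.

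\subsection{The action of $H$ on $W$}
Let $m\in\tW$. Since $C_0(H^{(0)})$ is central, $m$ is carried by the fibre over a point $y=\sigma(m)$, which depends continuously on $m$.

Let $V\subset V'$ be charts, and write $h\in C_c(V)$ as $\lambda(f)$ with $f$ in the row $V$. Moving $f$ to the row $V'$ does not change $\lambda(\check f)$. So $m(h)$ does not depend on the chart. Invariant measures on $T$ carried over $y$ thus correspond to $G$-invariant Radon measures on $Z_y$, and we identify the two.

For $\gamma\in H^y$, let $m\gamma$ be the image of $m$ under $z\mapsto z\gamma$. It is invariant and ergodic. If $h\in C_c(Z)$ and $\psi\in C_c(H)$, then $\psi(\gamma)h(z\gamma)$ lies in $C_c(Z\times_{\sigma,r}H)$. Approximating it by elementary tensors over an open Hausdorff subset of $H$ shows that $(m,\gamma)\mapsto m\gamma$ is vaguely continuous.

We must check that $m\gamma\in\tW$ when $\bullet=r$. The regular representations are faithful on $I$, so by \eqref{eq:reg} the points $[m_z]$, with $z$ integrable, are dense in $W$. Write $m=\lim a_im_{z_i}$ with $a_i>0$. The range map of $H$ is open, so along a subnet there are $\gamma_i\to\gamma$ with $r(\gamma_i)=\sigma(z_i)$. Then $m\gamma=\lim a_im_{z_i\gamma_i}$. The inequality $\|f\cdot h\|_2\le\|f\|_r\|h\|_2$ passes to this limit. So $H$ acts continuously on $W$.

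\subsection{A dense submodule}
Let $P=W\times_{H^{(0)}}Z$. Let $\cE^0$ be the span of the functions $\phi(m)\xi_0([m],z)$ on $\tW\times_{H^{(0)}}Z$, with $\phi\in\cD$ and $\xi_0\in C_c(P)$. Over a relatively compact subset of $W$, multiplication by some $m(h)^{1/2}$ identifies such functions with elements of $C_c(P)$. So (F1)--(F4) and Lemma~\ref{lem:glue} apply to $\cE^0$.

For $\xi,\eta\in\cE^0$, $a\in C_c(G)$ and $b\in C_c(W\rtimes H)$, put
\begin{align*}
(\xi a)(m,z)&=\int_{G^{\rho(z)}}\xi(m,g^{-1}z)\,a(g^{-1})\,dg,\\
(b\xi)(m,z)&=\int_{H^{\sigma(z)}}b([m],\gamma)\,\xi(m\gamma,z\gamma)\,d\gamma,\\
(\xi|\eta)([m],\gamma)&=\int\xi(m,z)\,\overline{\eta(m\gamma,z\gamma)}\,dm(z).
\end{align*}
Each integrand is the restriction of an elementary tensor to a closed subspace of a product. For the third one, note that $P\rtimes H$ is closed in $P\times P$, because $W$ and $G^{(0)}$ are Hausdorff. By (F2) and (F4), these operations are separately continuous, with values in $\cE^0$, $\cE^0$ and $C_c(W\rtimes H)$. Fubini's theorem and the invariance of $m$ show that $\cE^0$ is a bimodule, with
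\begin{equation}\label{eq:alg}
(\xi|\eta)^*=(\eta|\xi),\qquad(b\xi|\eta)=b\,(\xi|\eta),\qquad(\xi a|\eta)=(\xi|\eta a^*).
\end{equation}

The functions $(\xi|\eta)$ span a dense subspace of $C_c(W\rtimes H)$. Indeed, $b$ is the integral in $z$ of $b([m],\gamma)h(z)/m(h)$ for a suitable $h\ge0$, and (F2) applies to this integrand. In the same way, by \eqref{eq:factor} and (F2), the products $\xi a$ span a dense subspace of $\cE^0$.

We now map $\cE^0$ to $\cE_Z$. Let $\xi\in\cX^0$, and choose a real $u\in C_c(T)$ with $\xi u=\xi$. Since $\cX=\cX B$ and $fR_u$ is given by an element of $F$, there is a unique $\iota(\xi)\in\cE_Z$ such that $\iota(\xi)a=\xi\otimes R_ua$ for all $a\in A$. It does not depend on $u$, and
\begin{equation}\label{eq:iota}
\|\iota(\xi)\|\le\|R_u\|\sup_m\|\xi_m\|_2,\qquad\iota(\xi f)=\xi\otimes\hat f,\qquad\langle\iota\xi,\iota\eta\rangle=R_u^*\langle\xi,\eta\rangle_BR_u,
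\end{equation}
where also $\eta u=\eta$. The second formula shows that $\iota$ has dense range. If $f\in C_c(K)$ and $f=ufu$, then $R_u^*fR_u$ is the element
\[\Phi(f)(g)=\sum_{V,V'}\int f^{VV'}(z,g)\,d\beta^{r(g)}(z)\]
of $C_c(G)$.

\begin{lem}
The map $\iota$ factors through the sum over the charts $\cX^0\to\cE^0$. The resulting map $\iota\colon\cE^0\to\cE_Z$ is continuous and $C_c(G)$-linear.
\end{lem}

\begin{proof}
By \eqref{eq:iota}, $\iota(\xi)$ depends only on the restriction of $\xi$ to $\tW\times_{H^{(0)}}T$, and it depends continuously on it. Let $V\subset V'$ be charts, and let $\xi=\phi h$ with $h\in C_c(V)$. By \eqref{eq:factor}, $\xi=\xi_1f$ with $\xi_1\in\cX^0$ and $f$ in the column $V$. Moving $\xi$ to the chart $V'$ amounts to moving $f$ to the column $V'$, which does not change $\hat f$. Such $\xi$ span a dense subspace, so Lemma~\ref{lem:glue} applies.

Given $a$, choose $f'\in C_c(K)$ with $\hat f'=\hat fa$. The image of $\xi_1f$ in $\cE^0$ is
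\[\sum_V\int\xi_1^V(m,g^{-1}z)\,\hat f^V(g^{-1}z,g^{-1})\,dg.\]
So the image of $\xi_1f'$ is $\xi a$, and $\iota(\xi a)=\xi_1\otimes\hat fa=\iota(\xi)a$. The general case follows by continuity.
\end{proof}

The bimodule $\cE^0$ does not involve $\cU$, and the scalar product \eqref{eq:iota} is unchanged when $\cU$ is enlarged. So $\cE_Z$ is independent of the cover. The next lemma takes the place of an integral formula for the scalar product.

\begin{lem}\label{lem:imp}
For $\xi,\eta,\zeta\in\cE^0$, we have $\iota(\xi)\langle\iota\eta,\iota\zeta\rangle=\iota((\xi|\eta)\zeta)$.
\end{lem}

\begin{proof}
The map $(z_1,z_2,z_3)\mapsto z_3(z_1^{-1}z_2)^{-1}$ is defined and continuous on a closed subset of $Z^3$. By compactness and partitions of unity, we may assume that $\xi,\eta,\zeta$ are supported, in the variable $z$, in the interiors of compact sets $Q_j\subset V_j\in\cU$ ($j=1,2,3$), so small that the image $Q_4$ of $Q_1\times Q_2\times Q_3$ lies in a chart $V_4$. The set $C=Q_1^{-1}Q_2\subset H$ is quasi-compact.

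Choose $f_n\in C_c(K_{V_2V_3})$, with ranges in $Q_2$ and sources in $Q_3$, converging to $\langle\eta,\zeta\rangle_B$ in $B$. Then $\Phi(f_n)\to\langle\iota\eta,\iota\zeta\rangle$ in $A$. By Fubini's theorem,
\[(\xi\Phi(f_n))(m,z)=\int_{C\cap H^{\sigma(m)}}\left(\int\xi(m,g^{-1}z)\,f_n(g^{-1}z\gamma,g^{-1})\,dg\right)d\gamma.\]
The inner integral is the value at $z\gamma$ of $\kappa_{m\gamma}(\check f_n)$ applied to the translate of $\xi_m$, restricted to $V_2$. Now $\kappa_{m\gamma}(\check f_n)$ is the transpose of $\kappa_{m\gamma}(f_n)$. So by \eqref{eq:B}, the inner integral differs from $(\xi|\eta)([m],\gamma)\,\zeta(m\gamma,z\gamma)$ by at most
\[\|\xi_m\|_2\,\|f_n-\langle\eta,\zeta\rangle_B\|\]
in $L^2(m)$. The measures of the sets $C\cap H^y$ are bounded. Hence
\begin{equation}\label{eq:conv}
\sup_m\big\|\big(\xi\Phi(f_n)-(\xi|\eta)\zeta\big)_m\big\|_2\longrightarrow0.
\end{equation}
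All these functions vanish for $z$ outside the compact subset $Q_4$ of $V_4$. So they come from that single chart, and \eqref{eq:iota} gives the result.
\end{proof}

\subsection{The left action}
By Lemma~\ref{lem:imp} and \eqref{eq:alg}, the identity
\[\langle\iota(b\zeta),\iota\zeta'\rangle=\langle\iota\zeta,\iota(b^*\zeta')\rangle\]
holds for $b=(\xi|\eta)$. By density it holds for all $b\in C_c(W\rtimes H)$. So $\pi(b)\iota(\zeta)=\iota(b\zeta)$ is a well-defined $*$-representation on $\iota(\cE^0)$. It sends $(\xi|\eta)$ to the rank-one operator $\iota(\xi)\langle\iota\eta,\cdot\rangle$, so it is nondegenerate. For $\bullet=\max$ it is bounded, by the disintegration theorem.

Let $z\in Z$, $x=\rho(z)$ and $y=\sigma(z)$. For $\xi\in\cE^0$, put $\xi^\flat(z)=\xi(m_z,z)$ if $z$ is integrable, and $\xi^\flat(z)=0$ otherwise. Lemma~\ref{lem:fibre}, \eqref{eq:reg} and \eqref{eq:iota} give, for $v\in L^2(G^x)$,
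\begin{equation}\label{eq:norm}
\langle v,\Lambda_x(\langle\iota\xi,\iota\xi\rangle)v\rangle=\int_{H^y}\left|\int_{G^x}\xi^\flat(g^{-1}z\gamma)\,v(g)\,dg\right|^2d\gamma.
\end{equation}
So $\cE_Z\otimes_AL^2(G^x)=0$ if $z$ is not integrable. If $z$ is integrable, the inner integral defines an isometry
\begin{equation}\label{eq:unitary}
\cE_Z\otimes_AL^2(G^x)\longrightarrow L^2(H^y).
\end{equation}
It is onto, since $v(g)=\overline{\eta^\flat(g^{-1}z)}$ yields the function $\overline{(\eta|\xi)}([m_z],\cdot)$. As $m_{g^{-1}z\gamma}=m_z\gamma$, it carries $\pi\otimes1$ to the regular representation of $W\rtimes H$ at $[m_z]$. Hence $\pi$ is bounded for the reduced norm when $\bullet=r$.

In both cases $\pi$ maps a total set to a total set of compact operators. So it maps $C^*_\bullet(W\rtimes H)$ onto $\cK(\cE_Z)$. Composing with $C^*_\bullet(H)\to M(C^*_\bullet(W\rtimes H))$ makes $\cE_Z$ a correspondence.

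\begin{proof}[End of the proof of (b)]
Let $\bullet=\max$, and let $\cN$ be a separable representation of $C^*_{\max}(W\rtimes H)$. We show that it factors through $\pi$. We first check that the form
\[\langle\bar\xi\otimes n,\bar\eta\otimes n'\rangle=\langle n,(\xi|\eta)n'\rangle\]
on $\overline{\cE^0}\odot\cN$ is positive.

Choose a continuous positive function $m\mapsto|m|$ on $\tW$, homogeneous of degree one, and identify $W$ with $\{|m|=1\}$. Disintegrate $\cN$ over a measure $\nu$ with modular function $\Delta$. The measure $\int m\,d\nu(m)$ on $P$ is quasi-invariant under the Borel groupoid $P\rtimes H$, with modular function $\Delta([m],\gamma)\,|m\gamma|$. Pull the unitary representation back to $P\rtimes H$, and let $L$ be its integrated form on bounded Borel functions of quasi-compact support.

Given $\sum\bar\xi_j\otimes n_j$, put $\tilde n(m,z)=\sum\overline{\xi_j(m,z)}\,n_j(m)$. Let $Q\subset P$ be a relatively quasi-compact open set off which all $\xi_j$ vanish, and put $e(p,\gamma)=1_Q(p)1_Q(p\gamma)$. By the homogeneity of the $\xi_j$, the value of the form is $\langle\tilde n,L(e)\tilde n\rangle$. Now $e=e^*$ and $e*e=de$, where $d(p)=\int1_Q(p\gamma)\,d\gamma$ is bounded, nonnegative and invariant. So $L(e)^3=dL(e)^2\ge0$, and therefore $L(e)\ge0$.

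Let $\cH$ be the completion. By \eqref{eq:alg} and the disintegration theorem, $a(\bar\xi\otimes n)=\overline{\xi a^*}\otimes n$ defines a representation of $A$ on $\cH$. For $\xi,\eta,\zeta$ as in the proof of Lemma~\ref{lem:imp}, \eqref{eq:conv} shows that $(\xi\Phi(f_n)|\xi')\to(\xi|\eta)(\zeta|\xi')$ in $C_c(W\rtimes H)$. Hence
\[\big\langle\bar\xi\otimes n,\langle\iota\eta,\iota\zeta\rangle(\bar\xi'\otimes n')\big\rangle=\langle(\eta|\xi)n,(\zeta|\xi')n'\rangle,\]
and by additivity this holds for all $\xi,\eta,\zeta$. So $\iota(\eta)\otimes\bar\xi\otimes n\mapsto(\eta|\xi)n$ is a unitary $\cE_Z\otimes_A\cH\to\cN$. It intertwines $\pi\otimes1$ with the given representation.
\end{proof}

\begin{proof}[Proof of (c)]
If $\sigma\colon W\to H^{(0)}$ is proper, then $C_c(H)$ maps into $C_c(W\rtimes H)$, so it acts by compact operators.

If not, there is a net $[m_i]\to\infty$ with $y_i=\sigma(m_i)\to y$. When $\bullet=r$ we take $m_i=m_{z_i}$, which is possible by density. By (b) or by \eqref{eq:unitary}, the regular representations $\Lambda_{[m_i]}$ of $W\rtimes H$ on $L^2(H^{y_i})$ factor through $\cK(\cE_Z)$. Let $\psi\ge0$ be continuous with compact support in a Hausdorff open neighborhood of $y$ in $H$, with $\psi(y)>0$. For $b\in C_c(W\rtimes H)$, eventually $\Lambda_{[m_i]}(b)\psi=0$. So $\Lambda_{[m_i]}(R)\psi\to0$ for every compact operator $R$.

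On the other hand, $\Lambda_{y_i}(\psi)\psi$ is the restriction of $\psi*\check\psi\in C_c(H)$ to $H^{y_i}$. Its integral has a positive limit, and its support has bounded measure. So its norm does not tend to zero, and $\psi$ does not act by a compact operator.

Suppose finally that $Z$ is cocompact and that such a net $[m_i]$ exists. Choose $h_0\in C_c(T)_+$ such that $\{h_0>0\}$ meets every orbit over a neighborhood of $y$. By \eqref{eq:factor}, every $h\in C_c(T)$ agrees with some $f\cdot h_0$ over a fixed smaller neighborhood. So we may normalize $m_i(h_0^2)=1$, and then $m_i(|h|^2)\le\|f\|^2$. Thus $h\mapsto[h]$ is a nonzero invariant vector in the ultraproduct of the $\kappa_{m_i}$. This ultraproduct vanishes on $I$, which contradicts Proposition~\ref{prop:W}.
\end{proof}

\subsection{The locally proper case}
By \eqref{eq:norm} and \eqref{eq:unitary}, $\cE_Z\otimes_AL^2(G^x)\ne0$ for all $x$ if and only if all units of $K$ are integrable. Proposition~\ref{prop:proper} then gives the characterization of local properness, and $W=G\backslash Z$.

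Tu's module is a completion of $\sum_V\cE^0_V$. Here $\cE_V^0$ consists of the compactly supported functions $u$ on $V$ such that $u(z_i)\to\sqrt{\#S}\,u(z)$ whenever a universal net $z_i\to z$ in $V$ has the set of limits $S$ in $K_{VV}$.

By \eqref{eq:jump} and homogeneity, $\xi\mapsto\xi^\flat$ maps $\cE^0$ into this space. Conversely, let $u\in\cE^0_V$, and let $h\in C_c(V)_+$ be positive on its support. By \eqref{eq:jump}, $u_0(z)=u(z)m_z(h)^{1/2}$ lies in $C_c(V)$. Then $u=(\phi u_0)^\flat$, where $\phi\in\cD$ equals $m(h)^{-1/2}$ over the image of $\supp u$ in $W$.

The map $\xi\mapsto\xi^\flat$ respects both actions, and \eqref{eq:norm} is formula (5) of \cite{tu}. So the two correspondences coincide.

\subsection{Necessity of the spectral gap}\label{sub:nec}
We now assume (ii) and verify condition (iii) of Theorem~\ref{thm:abs}. Let $\cR$ consist of the $\cV^T$, where $\cV$ is a finite sum of fibre representations, possibly at different points. Let $v_i=(v_i^V)_V\in\cV_i^T$ be almost invariant, and fix $h\in C_c(T)$ and $\varepsilon>0$. The plan is to spread $v_i$ along the $H$-orbits, apply (ii) in an ultraproduct, and integrate back.

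Choose $u\in C_c(T)$ equal to $1$ near $\supp h$. By compactness there is an open set $U\supset H^{(0)}$ in $H$ such that, for every chart $V$,
\begin{equation}\label{eq:U}
u^V=1\text{ on }(\supp h^V)U,\qquad(\supp u^V)U^{-1}\subset V.
\end{equation}
Choose $\psi\ge0$ in $C_c(U)$ such that $n(y)=\int\psi^2\,d\lambda^y\ge1$ on $\sigma(\supp h)$.

\medskip
\emph{Step 1: a module map on $C_c(Z)$.} Let $\cH$ be the ultraproduct of the $\cV_i$ as representations of $A$. For $h'\in C_c(V)$, put $J(h')=[h'v_i^V]$ in the Hilbert space ultraproduct. Then $\|J(h')\|^2=\mu(|h'|^2)$ for a Radon measure $\mu$ on $T$.

Write $h'=\lambda(f)$ with $f$ in the row $V$. By almost invariance, $J(h')=[\sum_{V'}f^{VV'}v_i^{V'}]$. This is unchanged when $f$ is moved to the row of a larger chart. By Lemma~\ref{lem:glue}, $J$ extends to a continuous map on $C_c(Z)$.

For $a\in C_c(G)$, the function $a(g)h'(g^{-1}z)$ is a finite sum $\sum_{V'}f^{V'V}$, by (F1). Almost invariance then gives
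\[aJ(h')=J(a\cdot h'),\qquad\text{where }(a\cdot h')(z)=\int a(g)h'(g^{-1}z)\,dg.\]
The functions $a\cdot h'$ span a dense subspace of $C_c(Z)$, so $J$ takes its values in $\cH$.

\medskip
\emph{Step 2: an element of $\Ind_Z\cH$.} For $\varphi=\sum u_j\otimes h_j$, with $u_j\in C_c(T)$ and $h_j\in C_c(V)$, we have in $F\otimes_A\cH=L^2(T)\otimes_{C_0(G^{(0)})}\cH$
\begin{equation}\label{eq:HS}
\Big\|\sum u_j\otimes J(h_j)\Big\|^2=\int_V\int_T|\varphi(t,z)|^2\,d\beta^{\rho(z)}(t)\,d\mu(z).
\end{equation}
By (F2) and Lemma~\ref{lem:glue}, $1\otimes J$ extends to a continuous map $\tilde J$ on $C_c(T\times_{G^{(0)}}Z)$.

For $p\in C_c(T\times_{\rho,r}G)$, the vector $p\otimes J(h')$ is the image under $\tilde J$ of the function $\int p(t,g)h'(g^{-1}z)\,dg$. This holds for $p=u'\otimes a$ by Step 1, and in general by continuity. Taking $p=\widehat{fu'}$ and using density again, we get
\[f\tilde J(\varphi)=\tilde J(f\cdot\varphi),\qquad(f\cdot\varphi)^V(z',z)=\sum_{V'}\int f^{VV'}(z',g)\,\varphi^{V'}(g^{-1}z',g^{-1}z)\,dg.\]

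For $u'\in C_c(T)$, put $\varphi_{u'}^V(z',z)=u'^V(z')\psi(z^{-1}z')$ and $\Psi(u')=\tilde J(\varphi_{u'})$. Since $z^{-1}z'$ is $G$-invariant, $f\cdot\varphi_{u'}=\varphi_{f\cdot u'}$. So $\Psi\in\Ind_Z\cH$.

\medskip
\emph{Step 3: approximation.} By (ii), there are finitely many $\theta_j\in\Inv(F)$ and bounded families $x_{j,i}\in\cV_i$ such that $\|\Psi(u)-\sum\theta_j(u)\otimes[x_{j,i}]\|<\varepsilon$. Put $w_i=\sum\theta_j\otimes x_{j,i}\in\Ind_Z\cV_i$. For every $u'$, the norms $\|w_i(u')\|$ are bounded in $i$.

The space $F\otimes_A\cH$ embeds isometrically in the ultraproduct of the $F\otimes_A\cV_i$. By \eqref{eq:U}, $\varphi_u^V$ lies in $C_c(V\times_{G^{(0)}}V)$. Approximate it there by elementary tensors, and use \eqref{eq:HS} together with its analogue for each $v_i$. We find that $\Psi(u)$ is represented, in the picture of Lemma~\ref{lem:fibre}, by the fields $\gamma\mapsto\psi(\gamma)u_\gamma v_i$. Hence
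\begin{equation}\label{eq:approx}
\lim_\omega\int\|\psi(\gamma)u_\gamma v_i-w_i(u)(\gamma)\|^2\,d\gamma<\varepsilon^2.
\end{equation}
Here each summand of $\cV_i$ is integrated over its own $H^y$.

\medskip
\emph{Step 4: integration over $H^y$.} Fix $i$ and a summand $\cV$ of $\cV_i$, at the point $y$. Let $w$ be the corresponding component of $w_i$. The groupoid $K'=(G\ltimes Z_y)\times H^y$, in which $H^y$ is regarded as a space, acts on $L^2(H^y)\otimes\cV$. Its unit space is Hausdorff, and is covered by the open sets $O_V=\{(z,\gamma):z\gamma\in V\}$.

For $k\in C_c(O_V)$, put $w^V(k)=k\,w(u')$, where $u'\in C_c(V)$ and $u'(z\gamma)=1$ on $\supp k$. If $f'\in C_c(K')$ has ranges in $O_{V'}$ and sources in $O_V$, then
\[f'w^V(k)=w^{V'}(f'\cdot k).\]
Indeed, for $f'=\chi(\gamma)f_\gamma$ and $k=\chi'(\gamma)u'_\gamma$ this is the invariance of $w$, and such functions span dense subspaces. By \eqref{eq:factor}, this relation implies that $w^V=w^{V'}$ on $C_c(O_V\cap O_{V'})$. So the $w^V$ glue to an invariant vector $\tilde w$ for $K'$. Define
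\[\bar w(h')^V=\frac1{\max(n(y),1)}\int_{H^y}\tilde w(h'^V\otimes\psi)(\gamma)\,d\gamma\qquad(h'\in C_c(T)),\]
where $h'^V$ and $\psi$ are restricted to $Z_y$ and $H^y$. This is an invariant vector of $\cV^T$. Adding over the summands gives $\bar w_i\in\Inv(\cV_i^T)$.

For fixed $h'$, the points $z\gamma$ with $h'^V(z)\psi(\gamma)\ne0$ lie in a quasi-compact subset of $Z$. It is covered by finitely many sets $\{u_j=1\}$, with each $u_j$ in $C_c$ of a chart. So $\|\bar w_i(h')\|^2\le C\sum_j\|w_i(u_j)\|^2$, with $C$ and the $u_j$ independent of $i$. Thus $\sup_i\|\bar w_i(h')\|<\infty$.

On a summand with $y\notin\sigma(\supp h)$, both $hv_i$ and $\bar w_i(h)$ vanish. On the other summands, \eqref{eq:U} gives
\[hv_i-\bar w_i(h)=\frac1{n(y)}\int\psi(\gamma)\,h\,\big(\psi(\gamma)u_\gamma v_i-w_i(u)(\gamma)\big)\,d\gamma.\]
By \eqref{eq:approx} and the Cauchy--Schwarz inequality, $\lim_\omega\|hv_i-\bar w_i(h)\|\le\varepsilon\|h\|_\infty$. As $\varepsilon$ is arbitrary, condition (iii) of Theorem~\ref{thm:abs} holds. This completes the proof of Theorem~\ref{thm:main}.\qed

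\begin{rem}\label{rem:functor}
Let $\Gamma$ be an infinite discrete Kazhdan group. Both morphisms in $\{*\}\to\Gamma\to\{*\}$ have spectral gap, and their composite is the identity. The first is locally proper, with module $\ell^2(\Gamma)$. For any Hilbert $C^*_\bullet(\Gamma)$-module $\cE$, the right von Neumann algebra of $\Gamma$ acts normally on $\cE\otimes_{C^*_\bullet(\Gamma)}\ell^2(\Gamma)$. This algebra has no normal character, so the tensor product is never one-dimensional. Thus no choice of a module for $\Gamma\to\{*\}$ is compatible with composition.
\end{rem}

\end{document}
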